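\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zt}{\mathbb Z/2\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}

\title{A Converse to Hecke's Theorem for $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Sawin and Shusterman, modeled on Hecke's theorem on the different, the branch divisor of a cover of closed $3$-manifolds vanishes in homology modulo $2$. We prove the converse: every link with prescribed indices that satisfies this condition is the ramification locus of a branched cover. For a nonempty link in an orientable manifold the base can be taken to be $S^3$, and the degree to be any integer exceeding the indices, with exactly three exceptions.
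\end{abstract}

\maketitle

\section{Introduction}

The different of a tamely ramified extension of number fields is the ideal $\prod_{\mathfrak p} \mathfrak p^{e_{\mathfrak p}-1}$, where $e_{\mathfrak p}$ is the ramification index at $\mathfrak p$. Hecke's theorem, that the class of this ideal is a square, is therefore a restriction on the primes that can ramify and on their indices. In the dictionary of arithmetic topology \cite{Mori}, rings of integers become closed $3$-manifolds and primes become knots. Sawin and Shusterman \cite{SS} found that the same restriction holds in this setting. Here we show that there is no other.

Let $N$ be a closed $3$-manifold, orientable or not. A \emph{weighted link} in $N$ is a link $R$ together with an integer $e_K \geq 2$ for each of its components $K$. We put
\[
\mathcal D_R = \sum_{K \ \text{a component of} \ R} (e_K-1)[K] \in H_1(N,\Zt).
\]
Let $f \colon N \to M$ be a cover branched over a link $L \subset M$. Along each component of $f^{-1}(L)$ the map $f$ is locally of the form $(z,t) \mapsto (z^e,t)$, and $e$ is the index of that component. The components of index at least $2$, weighted by their indices, form the \emph{ramification locus} of $f$.

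The main result of \cite{SS} says that $\mathcal D_R = 0$ for every ramification locus $R$. Carmeli, Shusterman, and Zehavi \cite[\S 5.2.4]{CSZ} gave a second proof using the Wu formula, in a work that extends Hecke's theorem to arithmetic schemes of higher dimension. In the direction of existence, Hilden \cite{Hil} and Montesinos \cite{Mon76} proved that every closed connected orientable $3$-manifold is a degree $3$ cover of $S^3$ with all ramification indices equal to $2$, and Berstein and Edmonds \cite{BE} constructed covers in the nonorientable case. These results do not prescribe the ramification locus, which has been computed for particular covers in \cite{Bur} and \cite{Kin}.

\begin{thm} \label{Converse}
Let $R$ be a weighted link in a closed connected $3$-manifold $N$. Then $R$ is the ramification locus of a cover $N \to M$, branched over a link in some closed $3$-manifold $M$, if and only if $\mathcal D_R = 0$.
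\end{thm}

For nonempty $R$, the manifold $M$ can be taken to be $S^3$, the nonorientable $S^2$-bundle over $S^1$, or $S^1 \times \RP^2$. In the orientable case we determine the degrees in which the converse holds.

\begin{thm} \label{Degrees}
Let $\mathcal E$ be a nonempty finite set of integers greater than $1$, and let $d$ be a positive integer. The following are equivalent.
\begin{enumerate}
\item For every closed connected orientable $3$-manifold $N$, every weighted link $R \subset N$ with set of weights $\mathcal E$ and with $\mathcal D_R=0$ is the ramification locus of a degree $d$ cover $N \to S^3$ branched over a link.
\item We have $d > \max \mathcal E$, and $(d,\mathcal E)$ is none of
\[
(4,\{3\}), \quad (5,\{3\}), \quad (6,\{5\}).
\]
\end{enumerate}
\end{thm}

Thus in the theorem of Hilden and Montesinos the ramification locus can be any nonempty link that is trivial in $H_1(N,\Zt)$. Every nonempty link, whatever its homology class, is the ramification locus of a degree $6$ cover of $S^3$ with all indices $3$. We do not classify the links that occur when (2) fails, and we do not optimize the degree for nonorientable $N$.

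The main step is to realize a prescribed spin surgery on the total space of a cover, keeping both the base and the ramification locus. This is a version of the Montesinos trick \cite{Mon75} in which the surgery curve is controlled up to isotopy in the complement of $R$. We combine it with bordism, as in the surgery descriptions of Lickorish \cite{Lic} and Kaplan \cite{Kap}. The construction requires a component of small index. If $R$ has none, we add one and later remove it by a surgery on the base. The use of spin structures and central extensions for covers with odd indices goes back to Fried and Serre, see \cite{Ser}.

\section{Modifications of a branched cover} \label{Modifications}

We work with smooth manifolds and write $\nu(\cdot)$ for a tubular neighborhood. A \emph{tangle} is a compact properly embedded $1$-manifold, possibly with closed components. Let $f \colon W \to V$ be a degree $d$ cover of compact $3$-manifolds, with $V$ connected, branched over a tangle $L$ and with ramification locus $R$. It is determined by its monodromy $\pi_1(V \setminus L) \to S_d$. Except in Proposition~\ref{Exceptions} and the paragraph following it, the monodromy of each meridian of $L$ is assumed to be a single cycle. Then $f$ maps $R$ homeomorphically onto $L$, and we may speak of the index of a component of $L$. We use two ways of modifying $f$.

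Suppose that two oriented strands of $L$ have meridians whose monodromies are conjugate in the monodromy group. Bring the strands together along a path that makes the two monodromies equal, and reconnect them in the other way compatible with their orientations. The monodromy extends over the complement of the new tangle, and the cover changes only over a ball. We call this a \emph{band move}. It preserves the monodromy group, because both tangles in the ball are trivial, so that every loop can be pushed out of the ball.

Next, let $D$ be a disk in the interior of $V$, transverse to $L$, with $\partial D \cap L = \emptyset$. Let $n$ be an integer divisible by the degree of every component $c$ of $f^{-1}(\partial D)$. Cut $V$ along a slight enlargement of $D$ and reglue by the power $T_{\partial D}^n$ of the Dehn twist. Cut $W$ along the preimage and reglue by the lift
\begin{equation} \label{LiftedTwist}
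\prod_c T_c^{\,n/\deg c}.
\end{equation}
The new base is again $V$, with $n$ full twists inserted in the strands that pass through $D$. We call this a \emph{twist} of $f$ along $D$ with exponent $n$. It is a Dehn surgery on $\partial D$ and on its lifts, so it changes neither the monodromy group nor a neighborhood of $\partial W \cup f^{-1}(L)$. In particular, the arcs of $f^{-1}(L)$ join the same pairs of boundary points before and after a twist.

We say that $f$ is \emph{flexible} if its monodromy group contains $A_d$, all the indices are less than $d$, and $R$ has a component $K$ whose index $a$ satisfies
\[
3(a-1) \leq d.
\]
Twists preserve flexibility. For the rest of this section $f$ is flexible. Let $G$ be the group generated by the $a$-cycles, namely $S_d$ for even $a$ and $A_d$ for odd $a$. Either $a=2$ or $a \leq d-2$. Hence all $a$-cycles are conjugate in $G$, and the subgroup of $G$ fixing one or two given letters is generated by $a$-cycles.

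Fix $v \in V \setminus L$ with preimages $w_1,\dots,w_d$, and put $\Pi = \pi_1(V \setminus L,v)$. For $\omega \in \Pi$, we denote by $\omega_i$ the homotopy class \emph{in $W \setminus R$} of the lift of $\omega$ starting at $w_i$. A \emph{lasso} is a conjugate of a meridian of $f(K)$ or of its inverse. Every $a$-cycle is the monodromy of a lasso. If the monodromy of a lasso $m$ fixes $i$, then its lift at $w_i$ encircles a component of $f^{-1}(L) \setminus R$, so $m_i$ is trivial. This has two consequences.
\begin{enumerate}
\item[(F1)] Every $g \in G$ fixing $i$ and $j$ is the monodromy of some $\omega \in \Pi$ with $\omega_i$ and $\omega_j$ trivial.
\item[(F2)] Let $\delta$ be an arc in $W \setminus f^{-1}(L)$. The lifts of $f(\delta)$ give a bijection between the fibers over its ends. By an isotopy of $\delta$ in $W \setminus R$ that fixes its ends, we can compose this bijection with any element of $G$ that fixes the sheet of $\delta$.
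\end{enumerate}
For (F2), note that inserting a closed lift of a lasso into $\delta$ is a finger move of $\delta$ across $f^{-1}(L) \setminus R$. By general position the fingers can be kept away from any given graph, and from a thin neighborhood of it.

\begin{prop} \label{TwoLifts}
Let $g \in G$ fix $i$, and let $j \neq i$. Let $p$ be a path in $W \setminus R$ from $w_j$ to $w_{g(j)}$ such that $f(p)$ is null-homotopic in $V$. Then there exists $\omega \in \Pi$ with monodromy $g$ such that $\omega_i$ is trivial and $\omega_j = [p]$.
\end{prop}

\begin{proof}
Call a homotopy class of paths from $w_x$ to $w_y$, with $x \neq y$, an \emph{edge} if it equals $m_x$ for some lasso $m$. Any two distinct points of the fiber are joined by an edge, and the inverse of an edge is an edge. Conjugating $m$ by the loops of (F1), we can keep the edge and make the monodromy of $m$ any $a$-cycle that sends $x$ to $y$. In particular we can make it fix any given third letter.

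We claim that a product of edges with distinct endpoints is an edge. Let $m_x$ and $m'_y$ be edges from $w_x$ to $w_y$ and from $w_y$ to $w_z$, with $z \neq x$. We may assume that the monodromy of $m'$ fixes $x$, and then
\[
m_x m'_y = (m'^{-1} m m')_x
\]
is an edge. This shortens any product of edges, unless the product alternates between two points $w_x,w_y$. For three alternating edges $p_1p_2p_3$ starting at $w_x$, choose an edge $q$ from $w_y$ to a third point. Four applications of the case just treated show that
\[
p_1p_2p_3 = (p_1q)\bigl((q^{-1}p_2)p_3\bigr)
\]
is an edge. The claim follows by induction.

Let $\Pi'$ be the normal subgroup of $\Pi$ generated by the lassos. It is transitive on the fiber, so the stabilizer of $w_j$ maps onto $\Pi/\Pi'$. Let $\Pi''$ consist of the elements $\omega$ of this stabilizer with $\omega_j$ trivial. It is normal in the stabilizer, so $\Pi''\Pi'$ is normal in $\Pi$. As all indices are less than $d$, the group $\Pi''$ contains a meridian of every component of $L$. Therefore $\Pi''\Pi'$ contains the kernel of $\Pi \to \pi_1(V)$. It follows that every path from $w_j$ to another point of the fiber, whose projection is null-homotopic in $V$, is a product of edges, and thus an edge.

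If $g(j) \neq j$, then $[p]$ is an edge. If $g(j)=j$, take an edge $q$ from $w_j$ to a point other than $w_i$, and write $[p]$ as the product of the two edges $[p]q$ and $q^{-1}$. In either case, realize the edges by lassos whose monodromies fix $i$. We get a loop with the required two lifts, whose monodromy lies in $G$ and agrees with $g$ on $i$ and $j$. We correct the rest of the monodromy using (F1).
\end{proof}

\section{Surgery on the total space}

Let $(X,\ell)$ be one of the following aspherical spaces with a real line bundle: a point, the circle with the M\"obius bundle, or $S^1 \times \RP^\infty$ with the tautological bundle of the second factor. A \emph{structure} on a manifold $W$ is a map $\theta \colon W \to X$ together with an orientation and a spin structure on $TW \oplus \theta^*\ell$. An equivalence of two structures is a structure on $W \times [0,1]$ extending them. For Theorem~\ref{Degrees} we only need the case in which $X$ is a point, and then a structure is just a spin structure.

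A structure determines a $\Pin^-$ structure. We use the following facts, for which we refer to \cite{KT}. The bordism groups $\Omega_3^{\Spin}$ and $\Omega_3^{\Pin^-}$ vanish. The Brown invariant is an isomorphism
\[
\beta \colon \Omega_2^{\Pin^-} \to \Z/8\Z
\]
with $\beta(\RP^2) = \pm 1$. On $\Omega_2^{\Spin} \cong \Zt$ it is injective, and equal to four times the Arf invariant. Let $c$ be a two-sided simple closed curve on a closed $\Pin^-$ surface. If the induced spin structure on $c$ is the bounding one, then $T_c$ changes the structure on the surface by the class dual to $c$. If it is the nonbounding one, then changing the structure by the class dual to $c$ adds $4$ to $\beta$.

Let $R$ be a weighted tangle in $W$. A structure on $W \setminus R$ is \emph{adapted} if $\theta$ extends over $W$, and the meridian of a component $K$ is bounding exactly when $e_K$ is odd. The pullback of a structure on $V$ by a branched cover $W \to V$ is adapted, since the connected $e$-fold cover of a bounding circle is bounding exactly when $e$ is odd.

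\begin{prop} \label{Adapted}
Let $R$ be a weighted link in a closed $3$-manifold $N$ with $\mathcal D_R=0$, and let $\theta \colon N \to X$ satisfy $\theta^*\ell \cong \det TN$. Then $\theta$ is part of an adapted structure on $N \setminus R$.
\end{prop}

\begin{proof}
The Wu formula gives $w_2(TN \oplus \det TN) = w_2(N)+w_1(N)^2 = 0$, so $N$ has a structure. By Poincar\'e duality and the exact sequence of the pair $(N,N \setminus R)$, the vanishing of $\mathcal D_R$ means that some class in $H^1(N \setminus R,\Zt)$ takes the value $e_K-1$ on the meridian of each $K$. Change the structure by this class.
\end{proof}

For the rest of this section, $V$ carries a structure for which $\pi_1(V) \to \pi_1(X)$ is an isomorphism. Covers of $V$ are given the pulled back structure away from their ramification loci.

\begin{prop} \label{Surgery}
Let $f \colon W \to V$ be flexible, and let $J$ be a framed knot in the interior of $W \setminus R$ that is null-homotopic in $X$. Let $W_J$ be the result of surgery on $J$, and suppose that the structure on $W \setminus (R \cup \nu(J))$ extends over $W_J \setminus R$. Then two twists turn $f$ into a cover with total space $W_J$, ramification locus $R$, and this extended structure.
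\end{prop}

\begin{proof}
Let $K$ and $a$ be as in the definition of flexibility, and put $k=a-1$. Embed an annulus $S^1 \times [0,2]$ in $W$, with circles $c_i = S^1 \times \{i\}$, so that $c_2=J$ and the annulus meets $R$ transversely in one point, lying on $K$ and between $c_1$ and $c_2$. For instance, join a thin annulus along $J$ to a meridian disk of $K$ by a band. Now push a finger of the part between $c_0$ and $c_1$ through $K$, creating two more intersection points. An annulus obtained in this way, considered up to isotopy of the pair $(W,R)$, will be called a \emph{model}.

We shall find a model $A$ and disks $D' \subset D$ in $V$ with the following properties.
\begin{enumerate}
\item[(i)] The preimage of $D$ is the disjoint union of $A$ and of disks that miss $R$. The circles $c_0$ and $c_2$ have degrees $k$ and $2k$ over $\partial D$.
\item[(ii)] The preimage of $\partial D'$ consists of two circles of degree $k$, isotopic in $A \setminus R$ to $c_0$ and $c_1$, and of circles that bound disks in $f^{-1}(D) \setminus R$.
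\item[(iii)] The framing of $J$ given by $A$ can be prescribed arbitrarily within one parity class.
\end{enumerate}

\smallskip \noindent \emph{Step 1: decomposing a model.}
Take coordinates near a point of $K$ in which $f(z,t)=(z^a,t)$. Let $\widetilde Q$ be a small cylinder around the $t$-axis, with bottom and top disks $\widetilde\Delta_-$ and $\widetilde\Delta_+$. Let $Q,\Delta_-,\Delta_+$ be their images. Join $\Delta_-$ to $\Delta_+$ by a thin vertical band $B^0$ on the side of $Q$, with its interior pushed slightly outward, and let $v$ be the center of $B^0$. Number the sheets so that the lifts of $B^0$ along $\widetilde Q$ are $b_1^0,\dots,b_a^0$ in cyclic order, with centers $w_1,\dots,w_a$.

The disk $\widetilde\Delta_- \cup b_1^0 \cup \widetilde\Delta_+$ is the tip of a finger pushed through $K$. So, after an isotopy, the part of a model between $c_0$ and $c_1$ is
\[
A_0 = \widetilde\Delta_- \cup \widetilde\Delta_+ \cup b_1^0 \cup b,
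\]
where $b$ is a thin band outside $\widetilde Q \cup R$ that starts where $b_2^0$ starts and ends where $b_a^0$ ends. The whole model is isotopic to $A_0 \cup b' \cup \widetilde\Delta$, where $\widetilde\Delta$ is another small meridian disk of $K$ and $b'$ is a thin band joining it to $c_1$. Inserting a full twist in $b$ gives another model, and changes the framing of $J$ by one.

\smallskip \noindent \emph{Step 2: the disk $D'$.}
The core of $b$ determines a path $p$ from $w_2$ to $w_a$. Its projection is freely homotopic to $f(J)$, so it is null-homotopic in $V$. Choose $g \in G$ with
\begin{equation} \label{ChoiceOfg}
g(1)=1, \quad g(2)=a, \quad g(i)>a \ \text{ for } \ 3 \leq i \leq a.
\end{equation}
This is possible because $d \geq 2a-2$, and either $a=2$ or $a \leq d-2$. By Proposition~\ref{TwoLifts} there is a loop $\omega$ with monodromy $g$, with $\omega_1$ trivial and $\omega_2=[p]$. Let $B$ be a thin embedded band outside $Q \cup L$, with the same ends as $B^0$, whose core is homotopic to the core of $B^0$ with $\omega$ inserted at $v$. Let $b_1,b_2$ be the lifts of $B$ that start where $b_1^0,b_2^0$ start. Their cores are homotopic to the cores of $b_1^0,b$ in $W \setminus R$, and therefore also in the complement of $R$ and of the interior of $\widetilde Q$. So the two pairs of cores differ there by isotopy and crossing changes.

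We claim that any one crossing change of $b_1 \cup b_2$ is realized, up to isotopy, by a crossing change of $B$. A crossing change is a finger move along an arc $\delta$ between two points $y,y'$ of the cores. By general position $f$ embeds $\delta$, and the interior of $f(\delta)$ misses $L \cup Q \cup B$. Let $\bar y,\bar y'$ be the other points of $b_1 \cup b_2$ over $f(y),f(y')$. Since $d \geq 3$, we can use (F2) to arrange that the lift of $f(\delta)$ starting at $\bar y$ does not end at $\bar y'$. It cannot end at $y'$ either. Now make the finger move of $B$ along $f(\delta)$. On $b_1 \cup b_2$ this produces two fingers. The one at $y$ is the required crossing change. The one at $\bar y$ passes through a lift of $B$ other than $b_1$ and $b_2$, so it changes $b_1 \cup b_2$ only by an isotopy. This proves the claim.

Crossing changes of $B$ do not affect $g$, so we may assume that the cores of $b_1,b_2$ are isotopic, as a pair, to those of $b_1^0,b$. Twisting $B$ about its core, we make $b_1$ agree with $b_1^0$ as a band. Put
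\[
D' = \Delta_- \cup B \cup \Delta_+.
\]
As $f^{-1}(D')$ is orientable, $b_2$ differs from $b$ by a number of full twists. We can change this number by $\pm 2$ using a crossing change at a small kink of $b_2$. Replacing the model accordingly, we may assume that $A_0 = \widetilde\Delta_- \cup \widetilde\Delta_+ \cup b_1 \cup b_2$, and we have the freedom asserted in (iii).

By \eqref{ChoiceOfg}, the component of $f^{-1}(D')$ containing $A_0$ is obtained from $A_0$ by attaching bands at the positions $3,\dots,a$ of $\widetilde\Delta_-$ and $2,\dots,a-1$ of $\widetilde\Delta_+$, each leading to an unramified disk. One boundary circle of $A_0$ passes the first $a-2$ of these positions, and the other passes the remaining $a-2$. So this component is an annulus, both of whose boundary circles have degree $1+(a-2)=k$. The other components of $f^{-1}(D')$ are $d-2k$ disks of degree one.

\smallskip \noindent \emph{Step 3: the disk $D$.}
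Put the core of $b'$ in general position, so that $D = D' \cup f(b') \cup f(\widetilde\Delta)$ is an embedded disk meeting $L$ in three points. Besides $b'$, there are $k$ lifts of $f(b')$ that end on $\widetilde\Delta$. We have $d-2k \geq k$, and the stabilizer of a letter in $G$ is $k$-transitive on the other letters. So by (F2) we can arrange that these $k$ lifts start on degree one components of $f^{-1}(D')$. The component $A$ of $f^{-1}(D)$ that meets $R$ is then obtained from $A_0 \cup b' \cup \widetilde\Delta$ by attaching, along boundary arcs, disks that miss $R$. Hence $A$ is a model. One of its boundary circles still has degree $k$, and the other has gained $k$ sheets. After shrinking $D'$ slightly, (i) and (ii) hold.

\smallskip \noindent \emph{Step 4: the twists.}
Twist $f$ along $D$ with exponent $2k$ and along $D'$ with exponent $-k$. By \eqref{LiftedTwist}, the effect on the pair $(W,R)$ is to reglue it along $A$ by
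\[
T_{c_0}^2T_{c_2} \cdot T_{c_0}^{-1}T_{c_1}^{-1} = T_{c_0}T_{c_1}^{-1}T_{c_2}.
\]
This is surgery on $c_0,c_1,c_2$ with coefficients $\epsilon,-\epsilon,\epsilon$ relative to $A$, where $\epsilon = \pm 1$. Before the finger was pushed through $K$, the circles $c_0,c_1$ cobounded an annulus disjoint from $R \cup c_2$ and inducing the same framings. The first two surgeries therefore cancel. So for every framing of $J$ in one parity class we have obtained a cover $f' \colon W_J \to V$ with ramification locus $R$.

It remains to compare structures. Let $U$ be a regular neighborhood of the union of the original annulus and the core of the finger. It is a solid torus with core $J$ that meets $R$ in two arcs, and we may choose it to miss the disk components of $f^{-1}(D)$. The maps $f$ and $f'$ agree outside $U$ and some balls that miss $R$, and a change inside such a ball does not affect the class of a structure. Surgery turns $U$ into a solid torus, and a map from a solid torus to $X$ is determined up to homotopy by its restriction to the boundary. Moreover,
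\[
H_1(\partial U \setminus R,\Zt) \to H_1(U \setminus (R \cup J),\Zt)
\]
is onto. It follows that $f$ and $f'$ induce equivalent structures on $W \setminus (R \cup \nu(J))$. In particular, the structure extends over the surgery solid torus for each of the framings we have obtained. Since the meridian of $J$ is bounding, exactly one of any two consecutive longitudes is bounding. So the framings for which the structure extends form one parity class, and we have obtained all of them. The extension is unique up to equivalence.
\end{proof}

Let $f_0 \colon W_0 \to V$ be a flexible cover with ramification locus $R_0$. Let $W$ be a compact connected $3$-manifold with a weighted tangle $R$ and an adapted structure, such that $\pi_1(W) \to \pi_1(X)$ is onto. Denote the exteriors of $R_0$ and $R$ by $E_0$ and $E$. Let
\[
h \colon \partial W_0 \cup \nu(R_0) \to \partial W \cup \nu(R)
\]
be a diffeomorphism that identifies the weighted tangles. A \emph{matching} is such an $h$ together with an equivalence of the structures on $\partial E_0$ and $\partial E$. It gives a structure on the closed manifold $E_0 \cup_h -E$.

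\begin{prop} \label{Matching}
Suppose that $h$ identifies the maps to $X$ (after a homotopy), the orientations that are part of the structures, and the structures on $\partial W_0 \setminus R_0$ and $\partial W \setminus R$. Then we can obtain a matching by twisting $f_0$ and changing $h$ away from $\partial W_0$. No twist of $f_0$ is needed if at most one component of $R$ has even weight.
\end{prop}

\begin{proof}
The two structures on $\partial E$ agree on $\partial W \cap \partial E$ and on all meridians. So they differ by the class dual to the sum of the meridians of some set $I$ of components of $R$. A meridian of odd weight is bounding, so composing $h$ with a full twist along a meridian disk removes that component from $I$. We may thus assume that all weights in $I$ are even. Both structures on $\partial E$ bound, and their Brown invariants differ by $4|I|$. Hence $|I|$ is even.

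Take two components in $I$, of weights $e \leq e'$. The monodromy group is $S_d$ in this case. Joining meridian disks along a suitable path, we get a disk $D \subset V$ that meets the branch tangle in one point of each of the two corresponding components, with monodromies $(1 \dots e)^{-1}$ and $(1 \dots e')$. Their product has odd order $n=e'-e+1$. Twist along $D$ with exponent $n$. The identification of the new base with $V$ rotates the disks parallel to $D$ through $n$ full turns. As $n$ is odd, this changes the structure on $V \setminus \nu(\partial D)$ by the class dual to $D$. So the structure on $\partial E_0$ changes by the class dual to $f_0^{-1}(D) \cap \partial E_0$, which is the union of the two meridians. This removes both components from $I$, and we repeat.
\end{proof}

\begin{prop} \label{Realization}
If there is a matching for which $E_0 \cup_h -E$ bounds a $4$-manifold with a structure, then a sequence of twists turns $f_0$ into a cover $W \to V$ with ramification locus $R$, equal to $f_0 \circ h^{-1}$ on $\partial W$.
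\end{prop}

\begin{proof}
View the $4$-manifold as a connected cobordism from $E_0$ to $E$, relative to the boundary, built from handles of indices $1,2,3$. The map $\pi_1(E_0) \to \pi_1(X)$ is onto, because the group generated by lassos is transitive on a fiber. So the core of each $1$-handle can be closed up in $E_0$ to a loop that is null-homotopic in $X$. Push this loop into the interior and do surgery on it, with the framing for which the structure extends. This replaces a boundary connected summand $S^1 \times D^3$ by $D^2 \times S^2$, so it trades the $1$-handle for a $2$-handle. We trade the $3$-handles in the same way, starting from $E$. Now $E$ is obtained from $E_0$ by a sequence of surgeries, to each of which Proposition~\ref{Surgery} applies.
\end{proof}

\begin{cor} \label{SimplyConnected}
Let $X$ be a point. Suppose that a diffeomorphism $\partial W_0 \to \partial W$ extends to a weight preserving homeomorphism $\partial W_0 \cup R_0 \to \partial W \cup R$, and identifies the spin structures away from the tangles. Then a sequence of twists turns $f_0$ into a cover $W \to V$ with ramification locus $R$, which agrees with $f_0$ on the boundary under this diffeomorphism.
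\end{cor}

\begin{proof}
Extend the given map to an orientation preserving diffeomorphism $h$ of the tubular neighborhoods. Then use Proposition~\ref{Matching}, the vanishing of $\Omega_3^{\Spin}$, and Proposition~\ref{Realization}.
\end{proof}

\section{Proof of Theorem \ref{Degrees}}

Assume (2), and let $N$ and $R$ be as in (1). Fix an adapted spin structure on $N \setminus R$, using Proposition~\ref{Adapted}. If $\mathcal E$ contains an even number, put $a=2$ and $G=S_d$. Otherwise put $a=3$ and $G=A_d$. In both cases (2) gives $d \geq 3(a-1)$.

Suppose first that $a \in \mathcal E$. Take an unlink in $S^3$ that has, for each component $K$ of $R$, a component whose monodromy is an $e_K$-cycle. Add further split unknots, whose monodromies are $a$-cycles generating $G$, and merge them by band moves into a component of index $a$. The resulting cover is flexible, and Corollary~\ref{SimplyConnected} gives (1).

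Suppose now that $a \notin \mathcal E$. Choose a component $K_1$ of $R$ of weight $e$, with $e$ even if $a=2$. By (2) we have
\begin{equation} \label{LargeDegree}
d \geq 5 \ \text{ if } a=2, \qquad d \geq 7 \ \text{ if } a=3.
\end{equation}
We shall construct a cover of $S^2 \times S^1$ with one extra component of index $a$, and then remove that component.

Let $\mathcal C$ be a conjugacy class of $G$ consisting of $e$-cycles, and let $G_j$ be the stabilizer of the letter $j$. As $e<d$, the set $\mathcal C \cap G_j$ is nonempty. It generates a normal subgroup of $G_j$, which is all of $G_j$: for $a=2$ this subgroup contains an odd permutation, and for $a=3$ the group $G_j$ is simple. Consider the group
\[
\Gamma = \langle x_\sigma, \ \sigma \in \mathcal C \mid x_\sigma x_\tau = x_\tau x_{\tau^{-1}\sigma\tau} \rangle,
\]
familiar from the theory of lifting invariants \cite{Wood}. It maps onto $G$ by $x_\sigma \mapsto \sigma$. Put $\rho = (1 \dots a)$.

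\begin{prop} \label{Words}
There are tuples $t_j = (\sigma_{j,1},\dots,\sigma_{j,n})$ of elements of $\mathcal C$, for $a<j \leq d$, all conjugate to one another under $G$, such that $t_j$ generates $G_j$ and has product $\rho$, and such that $x_{\sigma_{j,1}} \cdots x_{\sigma_{j,n}} \in \Gamma$ is independent of $j$.
\end{prop}

\begin{proof}
Since $G_d$ is finite and generated by $\mathcal C \cap G_d$, we can choose $t_d$ generating $G_d$ with product $\rho$. Let $x \in \Gamma$ be the corresponding product of generators. Conjugation by an element of $\Gamma$ with image $g \in G$ sends $x_\sigma$ to $x_{g^{-1}\sigma g}$. So the kernel of $\Gamma \to G$ is central, and $G$ acts on $\Gamma$. On the centralizer of $\rho$, the map $g \mapsto x^{-1}x^g$ is a homomorphism to this kernel. Hence $x$ is fixed by the commutator subgroup of the centralizer.

The centralizer contains $S_{d-2}$ if $a=2$, and $A_{d-3}$ if $a=3$. By \eqref{LargeDegree}, its commutator subgroup is transitive on $\{a+1,\dots,d\}$. We obtain the $t_j$ by conjugating $t_d$ by elements of this subgroup.
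\end{proof}

Let $\Sigma_j \to S^2$ be the branched cover with monodromies $(t_j,\rho^{-1})$. It has two components: a sphere $Z_j$, which is the $j$th sheet, and a cover of degree $d-1$. As the tuples are conjugate, we can identify all the latter with one cover $F \to S^2$. It has ramification points $y_1,\dots,y_n$ of index $e$, and $y_0$ of index $a$. For $a<j \leq d$ put $V_j = S^2 \times [0,1]$, and read $j+1$ as $a+1$ when $j=d$.

We first construct a flexible cover of $V_j$ that restricts to $\Sigma_j$ and $\Sigma_{j+1}$ at the two ends. By Proposition~\ref{Words}, the words given by $t_j$ and $t_{j+1}$ are related by the defining relations of $\Gamma$, and by inserting and deleting adjacent inverse letters. Drawing these as crossings, minima, and maxima gives an oriented tangle in $D^2 \times [0,1]$, with meridians mapped to $\mathcal C$, whose arcs run from bottom to top. In the complementary cylinder of $V_j$ place a vertical arc with monodromy $\rho^{-1}$. For each $i>a$, this arc has an unramified lift joining the $i$th sheet at the bottom to the $i$th sheet at the top. Add split unknots with monodromies in $\mathcal C$ to make the monodromy group $G$. By band moves we can absorb all closed components into the $n$ arcs of index $e$, and then make these arcs join the bottom points to the top points by any bijection we wish. For $j=d$, we also add a split unknot of index $e_K$ for each component $K \neq K_1$ of $R$.

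Next we describe the total spaces that we want. For $j<d$, let $W_j$ be $F \times [0,1]$ with the product tangle on $y_0,\dots,y_n$ and the spin structure pulled back from $S^2 \times [0,1]$, and with two open balls away from the tangle removed.

To define $W_d$, remove a small disk around $y_0$ from $F$. The remaining surface $F^\circ$ is a disk containing $y_1,\dots,y_n$ with some bands attached. Embed $F^\circ$ in $N$ so that it meets $R$ exactly in these $n$ points, all on $K_1$ and all transverse with the same sign. The spin structures on $F^\circ \setminus \{y_1,\dots,y_n\}$ induced from $N \setminus R$ and from $S^2$ agree around the punctures, because the former is adapted. A full twist in a band changes the former along a curve that runs once through the band. So we can choose the embedding to make the two structures agree. Let $N'$ be the result of surgery on $\partial F^\circ$ with the framing given by $F^\circ$, and give the core $K'$ of the new solid torus the weight $a$. Then $F^\circ$ closes up to a copy of $F$ in $N'$, which meets $K'$ only at $y_0$. The spin structure on the complement of $R \cup K'$ is adapted, since $\partial F^\circ$ is now a meridian of $K'$. Let $W_d$ be $N'$ cut along $F$, with two open balls away from the tangle removed. It is connected because $F$ meets $K'$ once.

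The boundary of every $W_j$ consists of two copies of $F$ and two spheres, and we identify it with $\Sigma_j \sqcup \Sigma_{j+1}$. Apply Corollary~\ref{SimplyConnected} to get covers $W_j \to V_j$, and glue them cyclically. We obtain a cover
\[
N'' \to S^2 \times S^1
\]
with ramification locus $R \cup K'$. Here $N''$ is obtained from $N'$ by removing $d-a$ pairs of balls, and identifying the boundary spheres in each pair to one of the spheres $Z_j$. The image $\Lambda$ of $K'$ meets a sphere $S^2 \times \{\mathrm{pt}\}$ once. Twists preserve the endpoints of the lifted arcs, so the rest of the preimage of $\Lambda$ consists of knots $\Lambda_{a+1},\dots,\Lambda_d$, each of degree one over $\Lambda$. The knot $\Lambda_j$ meets $Z_j$ once, and misses $Z_i$ for $i \neq j$.

Take the longitude of $K'$ along which surgery restores $N$ from $N'$. It maps homeomorphically to a longitude $\lambda$ of $\Lambda$. The preimage of $\lambda$ consists of $a$ parallel copies of this longitude and of one longitude of each $\Lambda_j$. So the cover of the exterior of $\Lambda$ extends without branching over a solid torus glued in with meridian $\lambda$. Upstairs, this performs integral surgeries on $K'$ and on all the $\Lambda_j$.

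If a knot in an oriented $3$-manifold meets a sphere transversely once, then a regular neighborhood of their union is a punctured $S^2 \times S^1$, and any integral surgery on the knot turns this neighborhood into a ball. Applied to $\Lambda$, this shows that the new base is $S^3$. Upstairs, the sets $\Lambda_j \cup Z_j$ are disjoint from one another and from $R \cup K'$. The complement of their regular neighborhoods is $N'$ with $d-a$ balls removed, each consisting of a pair of balls joined by a tube. So the surgeries on the $\Lambda_j$ turn $N''$ into $N'$, with $R \cup K'$ in its original position. The surgery on $K'$ then gives the pair $(N,R)$. This proves that (2) implies (1).

For the other implication we need the following.

\begin{prop} \label{Exceptions}
Let $N \to S^3$ be a connected degree $d$ cover branched over a link $L$, all of whose ramification indices greater than $1$ are equal to $e$. If $(d,e)$ is $(4,3)$ or $(6,5)$, then $H_1(N,\Z) \neq 0$. If $(d,e)=(5,3)$, then $H_1(N,\Zt)$ has even dimension.
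\end{prop}

\begin{proof}
As $d<2e$, each meridian acts as an $e$-cycle. The monodromy group is transitive and generated by $e$-cycles. So it is $A_d$, or else $d=6$ and it is $\mathrm{PSL}_2(\mathbb F_5)$. The group $\pi_1(N)$ is the quotient of the stabilizer of a sheet in $\pi_1(S^3 \setminus L)$ by certain powers of meridians.

If the monodromy group is $\mathrm{PSL}_2(\mathbb F_5)$ acting on six letters, the stabilizer of a letter is dihedral of order $10$. Its quotient $\Zt$ kills all elements of odd order, so it is a quotient of $\pi_1(N)$.

The group $A_4$ has a nonsplit central extension by $\Z/p\Z$ with $p=2$, and $A_6$ has one with $p=3$. Each $e$-cycle has a unique lift of order $e$, and these lifts satisfy the Wirtinger relations. So the monodromy lifts to the extension, and the lift is onto because the extension does not split. The stabilizer $H$ of a letter is $A_3$ or $A_5$, and in both cases its preimage is $H \times \Z/p\Z$. The projection to $\Z/p\Z$ kills the elements of order $e$, so $\Z/p\Z$ is a quotient of $\pi_1(N)$.

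Now let $(d,e)=(5,3)$. A $3$-cycle generates its own centralizer in $A_5$, so every component of $L$ has a longitude with trivial monodromy. Attach $2$-handles to $S^3 \times [0,1]$ along $L$ with these framings. The cover extends over them, branched along the cores, and the other end of this cobordism is an unbranched cover with monodromy in $A_5$. The oriented bordism group $\Omega_3(BA_5) = H_3(A_5,\Z)$ is generated by the Poincar\'e sphere $P=S^3/\mathrm{SL}_2(\mathbb F_5)$. Indeed, $P$ generates $H_3(\mathrm{SL}_2(\mathbb F_5),\Z)$, and this group maps onto $H_3(A_5,\Z)$ because $\mathrm{SL}_2(\mathbb F_5)$ is the universal central extension of $A_5$. We thus get a degree $5$ cover $u \colon \widetilde Y \to Y$ of compact oriented $4$-manifolds, ramified with index $3$ along disks. Its boundary consists of $N \to S^3$ and of some number $m$ of copies of $S^3/\mathrm{SL}_2(\mathbb F_3) \to P$, with either orientation. Both $P$ and $S^3/\mathrm{SL}_2(\mathbb F_3)$ are $\Zt$-homology spheres.

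Use coefficients in $\Zt$, and let $r(Y)$ be the rank of the intersection form on $H^2(Y,\partial Y)$. The exact sequence of the pair and duality give the semicharacteristic formula (see \cite{LMP})
\begin{equation} \label{Semichar}
\dim H_0(\partial Y) + \dim H_1(\partial Y) \equiv \chi(Y)+r(Y) \mod 2,
\end{equation}
and likewise for $\widetilde Y$. The Riemann--Hurwitz formula gives $\chi(\widetilde Y) \equiv \chi(Y)$. Around a ramification disk the derivative of $u$ makes two full rotations. So $T\widetilde Y$ and $u^*TY$ are isomorphic over a $2$-skeleton, and $w_2(\widetilde Y)=u^*w_2(Y)$. Since the degree is odd, $H^2(\widetilde Y,\partial \widetilde Y)$ is the orthogonal sum of an isometric copy of $H^2(Y,\partial Y)$ and the kernel of the transfer $u_!$. For $x$ in this kernel we have
\[
\langle x^2,[\widetilde Y] \rangle = \langle x \cdot u^*w_2(Y),[\widetilde Y] \rangle = \langle u_!x \cdot w_2(Y),[Y] \rangle = 0.
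\]
The form on the kernel is therefore alternating, so it has even rank, and $r(\widetilde Y) \equiv r(Y)$. Now \eqref{Semichar} gives $1+m+\dim H_1(N) \equiv 1+m$, as required.
\end{proof}

By Proposition~\ref{Exceptions}, statement (1) fails for a knot in $S^3$ when $(d,\mathcal E)$ is $(4,\{3\})$ or $(6,\{5\})$, and for a knot in $\RP^3$ when it is $(5,\{3\})$. It clearly fails when $d<\max \mathcal E$. Finally, a component $K$ of index $d$ is the whole preimage of its image in $S^3$, so the preimage of a Seifert surface shows that $d[K]=0$ in $H_1(N,\Z)$. For $d=\max\mathcal E$ we thus get a counterexample in $S^2 \times S^1$, by taking a component of weight $d$ that represents twice a generator, and taking the other components to be null-homologous. \qed

\section{Proof of Theorem \ref{Converse}}

The necessity of $\mathcal D_R=0$ is the theorem of \cite{SS}. Assume that $\mathcal D_R=0$. If $R$ is empty we take the identity map, and if $N$ is orientable we use Theorem~\ref{Degrees}. So let $N$ be nonorientable, and let $K_1,\dots,K_r$ be the components of $R$, with weights $e_1,\dots,e_r$. Number them so that $a=e_1$ is even if any weight is even.

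Since $\chi(N)=0$ and $H_3(N,\mathbb Q)=0$, there is a surjection $\phi \colon \pi_1(N) \to \Z$. If $\phi$ reduces to $w_1(N)$ modulo $2$, let $X=S^1$, and let $M$ be the mapping torus of complex conjugation on the Riemann sphere. Otherwise $(\phi,w_1(N))$ maps $\pi_1(N)$ onto $\Z \times \Zt$, and we let $X=S^1 \times \RP^\infty$ and $M=S^1 \times \RP^2$. By Proposition~\ref{Adapted}, the manifold $N \setminus R$ has an adapted structure with $\pi_1(N) \to \pi_1(X)$ onto, and $M$ has a structure with $\pi_1(M) \cong \pi_1(X)$. We take the composite $M \to X \to S^1$ to be the bundle projection, and denote a fiber by $S$. Choose disjoint knots $L_i \subset M$, transverse to $S$, with the same classes in $\pi_1(X)$ as the $K_i$, and with $L_1 \cap S \neq \emptyset$.

We first construct a flexible cover of $M$ with the right components, by means of the following \emph{substitution}. Let $p$ be a real rational function whose critical points have distinct real values, $\infty$ included. Let $y$ be a real point at which $p$ has local degree $c \geq 1$, such that no other point over $p(y)$ is critical. Removing a small disk around $p(y)$ leaves a branched cover $F_p \to D^2$ that commutes with conjugation. Its boundary circle around $y$ has degree $c$, and the others have degree one. Suppose that in a cover of $M$, possibly disconnected, a knot $\widetilde\Lambda$ of index $c$ maps homeomorphically to a knot $\Lambda$. Then $\nu(\widetilde\Lambda) \to \nu(\Lambda)$ is the mapping torus of $z \mapsto z^c$, with respect to either the identity or conjugation. Replace $\nu(\widetilde\Lambda)$ by the corresponding mapping torus of $F_p$. Each remaining boundary component is a copy of $\partial\nu(\Lambda)$ or, if $\Lambda$ reverses orientation, possibly of its orientation double cover. Cap it with a copy of the exterior of $\Lambda$ or of its orientation double cover, respectively. In the new cover of $M$, the ramification along $\widetilde\Lambda$ has been replaced by ramification over knots parallel to $\Lambda$, one for each critical point of $p$ other than $y$.

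We use two functions. For $e \geq 2$, write $e-1=2s+\varepsilon$ with $\varepsilon \in \{0,1\}$, and let
\[
p_e(z) = \int_0^z w^{\varepsilon}\prod_{i=1}^s (w-i)^2 \, dw, \qquad q(z) = z^a \, \frac{(a-1)z-(a+1)}{(a-1)-(a+1)z}.
\]
The polynomial $p_e$ is increasing on $[0,\infty)$. With $y=0$, it replaces a knot of index $1+\varepsilon$ by one knot of index $e$ and $s$ knots of index $3$. The critical points of $q$ are $0,\infty,1$. They are fixed by $q$ and have local degrees $a,a,3$. So with $y=1$, the function $q$ replaces a knot of index $3$ by a pair of parallel knots of index $a$.

As $\sum_i (e_i-1)[L_i]=0$ in $H_1(M,\Zt)$, there is a double cover of $M$ branched exactly over the $L_i$ with $e_i$ even. Add a trivial sheet to it. Substitute $p_{e_i}$ over each $L_i$, using the trivial sheet when $e_i$ is odd, and then substitute $q$ at each of the extra knots of index $3$. The branch link now consists of a copy of each $L_i$, with index $e_i$, and of pairs of parallel knots of index $a$.

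We \emph{complete} this cover as follows. Add trivial sheets until the degree $d$ is at least $3\max_i e_i$. Add split unknots of index $a$ in $M \setminus S$, so that the monodromy group over $M \setminus S$ contains $A_d$. By band moves in $M \setminus S$, merge these unknots and all the pairs into $L_1$, giving the two knots of each pair opposite orientations. This does not change the class of $L_1$ in the abelian group $\pi_1(X)$. We have obtained a flexible cover $f_0 \colon W_0 \to M$, whose ramification locus $R_0$ has the same weights and the same classes in $\pi_1(X)$ as $R$. In particular the normal bundles agree. Composing with fiberwise reflections if necessary, we get a diffeomorphism $\nu(R_0) \to \nu(R)$ to which Proposition~\ref{Matching} applies. We perform the twists of that proposition in $M \setminus S$, and fix a matching.

Let $\Phi \subset E_0 \cup_h -E$ be the transverse preimage of the point of $S^1$ under $S$. It is a spin surface if $X=S^1$, and a $\Pin^-$ surface otherwise. If $\beta(\Phi)=0$ then $\Phi$ bounds. In that case $E_0 \cup_h -E$ is bordant to a manifold whose map to $S^1$ misses a point, and this manifold bounds because $\Omega_3^{\Spin}=\Omega_3^{\Pin^-}=0$. By Proposition~\ref{Realization}, it is therefore enough to arrange that $\beta(\Phi)=0$. There are three cases.

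Suppose that $M=S^1 \times \RP^2$. Add one more trivial sheet. Then, in a small ball, take the connected sum of $L_1$ with a knot in $S^3$ whose meridians map to $a$-cycles generating a group containing $A_{d+1}$. Such a knot is obtained from an unlink by band moves. The new cover is flexible. The parts of the exterior of $R_0$ that lie over the ball, before and after the connected sum, are spin manifolds with the same boundary, which consists of a torus and some spheres. Only one arc of $R_0$ is involved, so the first paragraph of the proof of Proposition~\ref{Matching} identifies the spin structures on these boundaries. The two parts are then bordant relative to the boundary, since $\Omega_3^{\Spin}=0$. Hence the new cover has a matching whose bordism class is the old one plus the class of $M$. This adds $\beta(\RP^2)$, a generator of $\Z/8\Z$, to $\beta(\Phi)$. We repeat until $\beta(\Phi)=0$.

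In the other two cases $X=S^1$, so $\beta(\Phi) \in \{0,4\}$, and we need a way of adding $4$.

Suppose that $a$ is even. Take a short arc of $L_1$ that crosses $S$ once. As the monodromy group over $M \setminus S$ is $S_d$, there is a disk in $M \setminus S$ that meets the branch link only at the two ends of this arc, and whose boundary has trivial monodromy. Twist along it with exponent $1$. This leaves the cover unchanged near $S$. As in the proof of Proposition~\ref{Matching}, it changes the structure on $\partial E_0$ along the two meridians at the ends of the arc. We restore the matching by applying the nontrivial automorphism of the spin structure on the annulus between these meridians. This changes the structure on $\Phi$ by the class dual to the meridian in which $\Phi$ meets the annulus. That meridian is nonbounding, so $\beta(\Phi)$ changes by $4$.

Suppose finally that all the weights are odd. Then no twists were used to obtain the matching, and all meridians are bounding. Surgery on the meridians in $\Phi$ shows that
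\[
\beta(\Phi) = \beta(f_0^{-1}(S)) - \beta(\Sigma),
\]
where $\Sigma$ is the fiber of $N \to S^1$, with its spin structure extended over the points of $R$. Consider the torus
\[
w^3=z(z-1)(z-2)
\]
as a cover of the $z$-sphere. Its pulled back spin structure is invariant under the deck group, which permutes the three nonzero classes in its first homology modulo $2$. So its Arf invariant is $1$. The mapping torus of conjugation on this curve is a cover of $M$ with three branch knots of index $3$, which we may assume to miss the $L_i$. Substitute $q$ at each of them. Since $F_q$ is planar, surgery on bounding circles turns the preimage of $S$ in the resulting cover into the torus and some spheres. So this preimage has Brown invariant $4$. Take the disjoint union of this cover with ours before the completion. It contributes three more pairs of parallel knots of index $a$, and the completion adds only spheres to the preimage of $S$. Thus $\beta(f_0^{-1}(S))$, and with it $\beta(\Phi)$, changes by $4$, as desired. \qed

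\end{document}
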